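\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmprime}{Theorem $\mathbf{2'}$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{assumpA}{Assumption A}

\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\per}{\mathrm{per}}
\newcommand{\CB}{\mathrm{CB}}

\begin{document}

\title[A short proof of the Cauchy-Born rule]{A short proof of the
  Cauchy-Born rule for the spin-polarized
  Thomas-Fermi-Dirac-von~Weizs\"acker model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
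  A short proof is given of the theorem of E and Lu on the Cauchy-Born
  rule for a stable crystal in a slowly varying magnetic field. Their
  stability condition is shown to imply a maximum norm estimate that is
  uniform in the supercell. The rule then follows from one contraction
  and the chain rule, with no correctors. Expansions to every order
  follow from the same estimate, and an example shows that the radius
  of uniqueness obtained has the optimal order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuum limit of the electronic structure of
a crystal in a magnetic field $h(\veps x)$ that varies slowly on the
scale of the lattice. The Cauchy-Born rule predicts that near each
point the electrons behave as if the field were frozen at its local
value. For the spin-polarized Thomas-Fermi-Dirac-von~Weizs\"acker
(TFDW) model, E and Lu \cite{ELu} proved this with an error $O(\veps)$
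under a linear stability condition. Our aim is a simpler proof under
the same condition.

The proof in \cite{ELu}, which is the only one known to us, uses
volume-averaged Sobolev norms on a supercell of side $1/\veps$. Passing
from these norms to pointwise bounds costs a factor $\veps^{-3/2}$,
which the Cauchy-Born approximation is too inaccurate to absorb. E and
Lu therefore construct two correctors, bound the residual by $\veps^3$,
invert the linearization at the corrected state, estimate its variation
with the loss $\veps^{-3/2}$, and run a Newton iteration in a ball of
radius $O(\veps^3)$.

We remove the loss. Lemma~\ref{lem:linear} shows that the linearization
at the perfect crystal has a bounded inverse on $L^\infty$, uniformly
in the supercell. A contraction in a fixed ball then solves the
equations for every small field, slowly varying or not, and bounds the
error of any approximation in that ball by its residual
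(Proposition~\ref{prop:nonlinear}). Constant fields give the cell
problem, and the chain rule gives the main theorem. None of the five
steps above is used. Correctors enter only in
Section~\ref{sec:twoscale}, where we recover the refined Theorem~$2'$
of \cite{ELu}, whose statement contains them.

The tools are not new. Conjugation by an exponential weight is the
method of Combes and Thomas \cite{CT}, and Lemma~\ref{lem:linear} is an
elementary relative of the $p$-independence of $L^p$ spectra \cite{HV}.
The closest work is on the convex model without the Dirac term. There
Nazar and Ortner \cite{NO} proved pointwise stability with exponential
weights, and Gontier, Lu and Ortner \cite[Section~2.4]{GLO} used it to
derive the Cauchy-Born elastic energy, first obtained in \cite{BLL}. In
self-consistent tight-binding models, a stability condition is combined
with Combes-Thomas estimates in \cite{Thomas, TCO}, and the latter paper
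inverts the stability operator on $\ell^\infty$. Existence and local
uniqueness in the maximum norm are also the theme of \cite{NR} in
homogenization. No result of these papers or of \cite{ELu} is used
below.

Two points in the wording of \cite[Theorem~2]{ELu} go beyond what is
proved there: the independence of the constants from $h$, and the size
of the set in which the solution is unique. Both are false if taken
literally. We explain this in Section~\ref{sec:main} and give
counterexamples in the appendix, which plays no part in the proof.

We use the following notation. Let $\LL\subset\RR^3$ be a lattice with
unit cell $\Gamma$. The spaces $L^2_n$, $H^k_n$ and $L^\infty_n$ consist
of $n\LL$-periodic functions, scalar or vector valued, with
\[
  \norm{v}_{L^2_n}^2=n^{-3}\int_{n\Gamma}\abs{v}^2,\qquad
  \norm{v}_{H^k_n}=\sum_{\abs{\alpha}\le k}\norm{\partial^\alpha v}_{L^2_n}.
\]
We put $\norm{v}_{X_n}=\norm{v}_{H^2_n}+\norm{v}_\infty$. The constants
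implied by $\lesssim$ depend only on the perfect crystal, never on $n$.
Parseval's identity and the Sobolev inequality on one cell give
\begin{equation}\label{eq:basic}
  \norm{v}_{H^2_n}\lesssim\norm{v}_{L^2_n}+\norm{\Delta v}_{L^2_n},
  \qquad
  \norm{v}_\infty\le C_S\,n^{3/2}\norm{v}_{H^2_n}.
\end{equation}

\section{The spin-polarized TFDW model}\label{sec:model}

Let the background charge $\rho_b$ be smooth and $\LL$-periodic, with
integer charge per cell. Let $\nu_\pm^2$ be the densities of the two
spins, and set $e(\rho)=\rho^{5/3}-\rho^{4/3}$. In a collinear field
$\beta\in L^\infty_n$, the energy of the supercell $n\Gamma$ is
\[
  I_n^\beta(\nu_+,\nu_-)=\sum_\pm\int_{n\Gamma}
  \bigl(\abs{\nabla\nu_\pm}^2+e(\nu_\pm^2)\mp\beta\nu_\pm^2\bigr)
  +\frac12D(\nu_+^2+\nu_-^2-\rho_b).
\]
Here $D(g)=4\pi\int_{n\Gamma}g\,(-\Delta)^{-1}g$, and the total charge
is constrained to vanish. We include the Lagrange multiplier in the
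electrostatic potential $V$ and write $u=(\nu_+,\nu_-,V)$. The
Euler-Lagrange equations become the semilinear system
\begin{equation}\label{eq:EL}
  \mc{F}(u,\beta):=-\Delta u+f(u,\beta)+b=0,
\end{equation}
where $b=(0,0,4\pi\rho_b)$ and
\[
  f(u,t)=\begin{pmatrix}
    \frac53\nu_+^{7/3}-\frac43\nu_+^{5/3}+(V-t)\nu_+\\[2pt]
    \frac53\nu_-^{7/3}-\frac43\nu_-^{5/3}+(V+t)\nu_-\\[2pt]
    -4\pi(\nu_+^2+\nu_-^2)
  \end{pmatrix}.
\]
The function $f$ is smooth where $\nu_\pm>0$. Every periodic solution
satisfies the charge constraint, by integration of the third equation.

As in \cite{ELu}, the perfect crystal is a minimizer of $I_1^0$ with
strictly positive components. Together with its potential it gives a
smooth $\LL$-periodic solution
$u_\per=(\nu_{+,\per},\nu_{-,\per},V_\per)$ of $\mc{F}(u_\per,0)=0$.

\section{Stability analysis}

\subsection{Linear stability in the maximum norm}

The linearization of \eqref{eq:EL} at the perfect crystal is
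\[
  \mc{L}=-\Delta+Q,\qquad Q(x)=\partial_uf(u_\per(x),0).
\]
The stability condition of \cite{ELu} is stated for its self-adjoint
form $\mc{L}_\per=\diag(1,1,-\frac1{8\pi})\mc{L}$.

\begin{assumpA}
  For every $n$, the operator $\mc{L}_\per\colon H^2_n\to L^2_n$ is
  bijective, and $\norm{v}_{L^2_n}\le M\norm{\mc{L}_\per v}_{L^2_n}$
  with $M$ independent of $n$.
\end{assumpA}

We assume this from now on. The same two properties then hold for
$\mc{L}$.

\begin{lemma}\label{lem:linear}
  There is a constant $K$ such that
  $\norm{v}_{X_n}\le K\norm{\mc{L}v}_\infty$ for all $n$ and all
  $v\in H^2_n$.
\end{lemma}

\begin{proof}
  Since $\Delta v=Qv-\mc{L}v$, Assumption~A and \eqref{eq:basic} give
  $\norm{v}_{H^2_n}\le K_0\norm{\mc{L}v}_{L^2_n}$, with $K_0\ge1$
  independent of $n$. It remains to bound $\norm{v}_\infty$.

  Apply the last inequality to the $n\LL$-periodization of
  $\phi\in C_c^\infty(\RR^3)$, with $n$ so large that the translates of
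  the support are disjoint. The factors $n^{-3/2}$ cancel, and by
  density
  \begin{equation}\label{eq:whole}
    \norm{\phi}_{H^2(\RR^3)}\le K_0\norm{\mc{L}\phi}_{L^2(\RR^3)}
    \qquad\text{for all }\phi\in H^2(\RR^3).
  \end{equation}
  Fix $x_0\in\RR^3$. Let $d(x)=(1+\abs{x-x_0}^2)^{1/2}$ and
  $\gamma=1/(8K_0)$, and take $\phi=e^{-\gamma d}v\in H^2(\RR^3)$. Then
  \[
    \mc{L}\phi=e^{-\gamma d}\mc{L}v+2\gamma\nabla d\cdot\nabla\phi
    +(\gamma\Delta d+\gamma^2\abs{\nabla d}^2)\phi.
  \]
  As $\abs{\nabla d}\le1$ and $\abs{\Delta d}\le3$, the last two terms
  together have $L^2$ norm at most $4\gamma\norm{\phi}_{H^2}$. They can
  therefore be absorbed into the left side of \eqref{eq:whole}. By the
  embedding $H^2(\RR^3)\subset L^\infty$,
  \[
    \abs{v(x_0)}=e^{\gamma}\abs{\phi(x_0)}\lesssim\norm{\phi}_{H^2(\RR^3)}
    \le2K_0\norm{e^{-\gamma d}}_{L^2(\RR^3)}\norm{\mc{L}v}_\infty.
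  \]
  The norm of the weight depends on neither $x_0$ nor $n$.
\end{proof}

\subsection{Nonlinear stability}

By uniform continuity, we can fix $0<r<\min_{\pm,x}\nu_{\pm,\per}(x)$
and $h_0>0$ such that
\begin{equation}\label{eq:small}
  \abs{\partial_uf(p,t)-Q(x)}\le\frac1{2K}
  \qquad\text{if }\abs{p-u_\per(x)}\le r\text{ and }\abs{t}\le h_0,
\end{equation}
in the operator norm. We decrease $h_0$ so that also
$Kh_0\norm{u_\per}_\infty\le r/4$, and set
\[
  \mc{B}_n=\{v\in H^2_n:\norm{v-u_\per}_\infty\le r\}.
\]

\begin{prop}\label{prop:nonlinear}
  For every $n$ and every $\beta\in L^\infty_n$ with
  $\norm{\beta}_\infty\le h_0$, equation \eqref{eq:EL} has exactly one
  solution $u$ in $\mc{B}_n$. It satisfies
  $\norm{u-u_\per}_\infty\le r/2$ and
  \begin{equation}\label{eq:error}
    \norm{v-u}_{X_n}\le2K\norm{\mc{F}(v,\beta)}_\infty
    \qquad\text{for all }v\in\mc{B}_n.
  \end{equation}
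\end{prop}

\begin{proof}
  We have $\mc{F}(v,\beta)=\mc{L}(v-u_\per)+R(v)$, where
  \[
    R(v)=f(v,\beta)-f(u_\per,0)-Q(v-u_\per).
  \]
  By \eqref{eq:small}, $R$ is Lipschitz in $L^\infty_n$ with constant
  $1/(2K)$ on the ball of radius $r$ about $u_\per$. Moreover,
  $\norm{R(u_\per)}_\infty\le h_0\norm{u_\per}_\infty\le r/(4K)$. By
  Lemma~\ref{lem:linear}, the map $v\mapsto u_\per-\mc{L}^{-1}R(v)$
  sends the closed $L^\infty_n$ ball of radius $r/2$ about $u_\per$ into
  itself and contracts distances by $1/2$. Its fixed point $u$ lies in
  $H^2_n$ and solves \eqref{eq:EL}.

  For $v\in\mc{B}_n$ we have
  $\mc{L}(v-u)=\mc{F}(v,\beta)-(R(v)-R(u))$, so the lemma gives
  \[
    \norm{v-u}_{X_n}\le K\norm{\mc{F}(v,\beta)}_\infty
    +\tfrac12\norm{v-u}_\infty.
  \]
  This proves \eqref{eq:error}, and \eqref{eq:error} implies uniqueness.
\end{proof}

\section{Cauchy-Born rule}

For $\abs{t}\le h_0$, let $u_\CB(\cdot\,;t)$ be the solution given by
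Proposition~\ref{prop:nonlinear} for $n=1$ and the constant field
$\beta=t$. Thus
\begin{equation}\label{eq:cell}
  -\Delta_zu_\CB(z;t)+f(u_\CB(z;t),t)+b(z)=0,\qquad
  \abs{u_\CB(z;t)-u_\per(z)}\le r/2.
\end{equation}
Let $\mc{L}_t=-\Delta+\partial_uf(u_\CB(\cdot\,;t),t)$ be the
linearization there.

\begin{theorem}\label{thm:cell}
  The function $u_\CB$ is smooth on $\RR^3\times[-h_0,h_0]$, and
  $\mc{L}_t\colon H^{k+2}_1\to H^k_1$ is an isomorphism for all $k\ge0$
  and $\abs{t}\le h_0$.
\end{theorem}

\begin{proof}
  Each $u_\CB(\cdot\,;t)$ is smooth by elliptic regularity. If
  $\mc{L}_tv=0$, then Lemma~\ref{lem:linear} and \eqref{eq:small} give
  $\norm{v}_\infty\le\frac12\norm{v}_\infty$, so $v=0$. Being an
  injective compact perturbation of $1-\Delta$, the operator $\mc{L}_t$
  is an isomorphism.

  The map $\mc{F}\colon H^{k+2}_1\times\RR\to H^k_1$ is smooth on the
  open set where $\nu_\pm>0$, since $k+2>3/2$. The implicit function
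  theorem gives a smooth branch of solutions through each
  $u_\CB(\cdot\,;t)$. Locally this branch stays in $\mc{B}_1$, so it
  coincides with $u_\CB$. As $k$ is arbitrary, $u_\CB$ is jointly
  smooth.
\end{proof}

By uniqueness in $\mc{B}_1$, this is the branch through $u_\per$ that
defines the Cauchy-Born rule in \cite[Theorem~1]{ELu}.

\section{Main results}\label{sec:main}

Let $h$ be $\LL$-periodic and $\veps=1/n$. From now on the field and
the Cauchy-Born approximation are
\[
  \beta(x)=h(\veps x),\qquad u^{(0)}(x)=u_\CB(x;h(\veps x)).
\]

\begin{theorem}\label{thm:main}
  Under Assumption~A there are positive constants $h_0$, $r$, $c$ and
  $C$, depending only on the perfect crystal, with the following
  property. For every $\LL$-periodic $h\in C^2(\RR^3)$ with
  $\norm{h}_\infty\le h_0$ and every $\veps=1/n$, equation \eqref{eq:EL}
  has a solution $u\in H^2_n$ with $\nu_\pm>0$ and
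  \begin{equation}\label{eq:main}
    \norm{u-u^{(0)}}_{H^2_n}+\norm{u-u^{(0)}}_\infty\le\delta\veps,
  \end{equation}
  where
  $\delta=C(\norm{\nabla h}_\infty+\norm{\nabla h}_\infty^2
  +\norm{\Delta h}_\infty)$. No other solution $u'\in H^2_n$ satisfies
  \begin{equation}\label{eq:unique}
    \norm{u'-u^{(0)}}_\infty\le r/2
    \qquad\text{or}\qquad
    \norm{u'-u}_{H^2_n}\le c\,\veps^{3/2}.
  \end{equation}
  In particular, once $\delta\veps\le r/2$, exactly one solution
  satisfies \eqref{eq:main}.
\end{theorem}

This contains the existence statement and the error estimate of
\cite[Theorem~2]{ELu}. It adds a pointwise bound, needs only two
derivatives of $h$, and holds for all $n$. As in \cite{ELu}, only the
amplitude of $h$ has to be small.

The two differences in wording are as follows. First, \cite{ELu}
introduces $\delta$ and a threshold $\veps_0$ before $h$, although the
constants in the proof there depend on derivatives of $h$.
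Appendix~\ref{app:h} shows that some such dependence is necessary.

Second, \cite{ELu} asserts uniqueness in the $H^2_n$ ball of radius
$\delta\veps$ about $u^{(0)}$, but proves it in an $H^2_n$ ball of
radius $O(\veps^3)$ containing $u$. For small $\veps$, the latter ball
is covered by \eqref{eq:unique}. In the former, uniqueness can fail:
Proposition~\ref{prop:example} shows that the exponent $3/2$ in
\eqref{eq:unique} cannot be lowered, even for $h=0$ and among solutions
with $\nu_\pm>0$.

\section{Proof of Theorem~\ref{thm:main}}

Let $u$ be the solution from Proposition~\ref{prop:nonlinear}. By
\eqref{eq:cell}, $\norm{u^{(0)}-u_\per}_\infty\le r/2$, so
$u^{(0)}\in\mc{B}_n$. The chain rule and \eqref{eq:cell} give
\[
  \mc{F}(u^{(0)},\beta)=-2\veps\,\nabla h\cdot\nabla_z\partial_tu_\CB
  -\veps^2\abs{\nabla h}^2\partial_t^2u_\CB
  -\veps^2\Delta h\,\partial_tu_\CB,
\]
where the derivatives of $h$ are evaluated at $\veps x$ and those of
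$u_\CB$ at $(x;h(\veps x))$. The latter are bounded, by
Theorem~\ref{thm:cell} and periodicity. Hence \eqref{eq:error} with
$v=u^{(0)}$ gives \eqref{eq:main}.

Take $c=r/(2C_S)$, with $C_S$ from \eqref{eq:basic}. Then either
condition in \eqref{eq:unique} puts $u'$ in $\mc{B}_n$, so $u'=u$. \qed

\section{Two scale analysis}\label{sec:twoscale}

Estimate \eqref{eq:error} also justifies the two-scale expansion of
\cite{ELu}, to any order. Let $h$ be smooth with
$\norm{h}_\infty\le h_0$. Put $U_{-1}=0$ and $U_0(y,z)=u_\CB(z;h(y))$,
and for $j\ge1$ define $U_j(y,\cdot)$ by
\begin{equation}\label{eq:corrector}
  \mc{L}_{h(y)}U_j=2\nabla_y\cdot\nabla_zU_{j-1}+\Delta_yU_{j-2}-N_j.
\end{equation}
Here $N_j$ is the coefficient of $\veps^j$ in the Taylor expansion of
$f(\sum_{i=0}^{j-1}\veps^iU_i,h(y))$. By Theorem~\ref{thm:cell},
$\mc{L}_t^{-1}\colon H^k_1\to H^{k+2}_1$ exists and depends smoothly on
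$t$. So, by induction, each $U_j$ is smooth and $\LL$-periodic in both
variables. Set
\[
  u^{(m)}(x)=\sum_{j=0}^m\veps^jU_j(\veps x,x).
\]
Since $N_1=0$ and $N_2=\frac12\partial_u^2f(U_0,h)[U_1,U_1]$, the
function $u^{(2)}$ is the approximate solution called $u^0$ in
\cite{ELu}. The case $m=2$ of the next result is therefore Theorem~$2'$
of that paper.

\begin{thmprime}
  For each such $h$ and each $m\ge1$ there are $\delta,\veps_0>0$ such
  that, for $\veps=1/n\le\veps_0$, exactly one solution $u\in H^2_n$ of
  \eqref{eq:EL} satisfies
  $\norm{u-u^{(m)}}_{H^2_n}\le\delta\veps^{m+1}$. It is the solution of
  Theorem~\ref{thm:main}, and the same bound holds in $L^\infty$.
\end{thmprime}

\begin{proof}
  With $U=\sum_{j=0}^m\veps^jU_j$, we have
  $\mc{F}(u^{(m)},\beta)(x)=G(\veps,\veps x,x)$, where
  \[
    G(\veps,y,z)=-(\Delta_z+2\veps\nabla_y\cdot\nabla_z+\veps^2\Delta_y)U
    +f(U,h(y))+b(z).
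  \]
  For small $\abs{\veps}$ we have $\abs{U-u_\per(z)}\le3r/4$, so $G$ is
  smooth, and it is periodic in $(y,z)$. Equations \eqref{eq:cell} and
  \eqref{eq:corrector} say that its Taylor coefficients in $\veps$
  vanish up to order $m$. Hence $G=O(\veps^{m+1})$ uniformly, and
  \eqref{eq:error} gives both bounds.

  If $u'$ is any solution obeying the $H^2_n$ bound, then
  \eqref{eq:basic} gives
  $\norm{u'-u^{(m)}}_\infty\le C_S\delta\veps^{m-1/2}\le r/4$ for small
  $\veps$. Thus $u'\in\mc{B}_n$ and $u'=u$.
\end{proof}

\appendix

\section{Examples of non-uniformity and non-uniqueness}

The only purpose of this appendix is to show that the two changes of
wording in Section~\ref{sec:main} are forced.

\subsection{Dependence on the field}\label{app:h}

Differentiating \eqref{eq:cell} gives
$\mc{L}\,\partial_tu_\CB(\cdot\,;0)=(\nu_{+,\per},-\nu_{-,\per},0)\ne0$.
So, for every small $t_0>0$, $\abs{\partial_tu_\CB(z;t)}$ has a positive
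lower bound for $z$ in some ball and $\abs{t}\le t_0$. Fix $\veps=1/n$
and a reciprocal lattice vector $k\ne0$, and let
$h_j(y)=t_0\cos(jk\cdot y)$. As $j\to\infty$, the functions
$v_j(x)=u_\CB(x;h_j(\veps x))$ stay bounded in $L^\infty$, while
$\norm{\nabla v_j}_{L^2_n}\to\infty$.

Suppose there were solutions $u_j$ for these fields with
$\norm{u_j-v_j}_{H^2_n}$ bounded. By \eqref{eq:basic} they would be
bounded in $L^\infty$, and then by \eqref{eq:EL} in $H^2_n$. This would
bound $v_j$ in $H^2_n$, a contradiction. Thus $\delta$ and $\veps_0$
cannot both be independent of $h$.

\subsection{A second solution}

An averaged norm hardly sees a defect confined to a few cells. We
produce such a defect as a local minimizer, by emptying a small region
that is weakly coupled to its surroundings. The idea is in the spirit
of Matano's stable solutions in domains with thin necks \cite{Matano}.
For symmetry breaking of the minimizers themselves in the TFDW model,
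see Ricaud \cite{Ricaud}. As in \cite{ELu}, no sign condition is placed
on $\rho_b$.

\begin{prop}\label{prop:example}
  There is a perfect crystal as in Section~\ref{sec:model}, satisfying
  Assumption~A, such that for all large $n$ the equation
  $\mc{F}(u,0)=0$ has a solution $u\ne u_\per$ with $\nu_\pm>0$ and
  $\norm{u-u_\per}_{H^2_n}\lesssim n^{-3/2}$.
\end{prop}

\begin{proof}
  Integrals and norms in this proof are over the torus $\RR^3/n\LL$ and
  are not averaged.

  \emph{Step 1: The crystal.} Let $a_0=(3/5)^{3/2}$ and
  $a_*=(1/5)^{3/2}$. For $0<a\le a_0$ and $\nu\ge0$, put
  \[
    \Phi_a(\nu)=e(\nu^2)-e(a^2)-e'(a^2)(\nu^2-a^2).
  \]
  Then $\Phi_a(a)=\Phi_a'(a)=0$. Since $e'(a^2)<0$, we also have
  $\Phi_a''\ge\frac{70}9\nu^{4/3}-\frac{40}9\nu^{2/3}\ge-1$. The
  function $\Phi=\Phi_{a_0}$ satisfies
  \[
    \Phi'(\nu)=\tfrac{10}3\nu(\nu^{2/3}-\tfrac15)(\nu^{2/3}-\tfrac35),
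    \qquad\Phi(0)=\tfrac1{15}(\tfrac35)^4>0.
  \]
  Hence $\Phi'(a_*)=0$, $\Phi(a_*)>\Phi(0)$, and
  $\Phi(\nu)\ge c_0(\nu-a_0)^2$ for some $c_0\in(0,\frac12]$.

  Let $0<6\eta\le\sigma\le\frac12$; below we fix first $\sigma$ and then
  $\eta$ small. Take $\LL=\ell\ZZ^3$ with $3\le\ell\le4$. Let $S$ be the
  union of the lattice translates of the shell
  $\sigma<\abs{x}<\sigma+3\eta$. Choose a smooth periodic function $a$
  that equals $a_0$ off $S$ and is radial in each shell. It decreases to
  $\eta$ in the inner third of the shell, equals $\eta$ in the middle
  third, and increases in the outer third. Define
  \[
    V_\per=\frac{\Delta a}a-e'(a^2),\qquad
    \rho_b=2a^2+\frac{\Delta V_\per}{4\pi}.
  \]
  Then $u_\per=(a,a,V_\per)$ solves \eqref{eq:EL} with zero field. The
  conditions on $\sigma$ and $\eta$ will be uniform in $\ell$, so we
  choose $\ell$ last, making $\int_\Gamma\rho_b=2\int_\Gamma a^2$ an
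  integer.

  \emph{Step 2: Minimality and stability.} For $\nu=a(1+\psi)\ge0$, put
  \[
    J(\nu)=\int\bigl(a^2\abs{\nabla\psi}^2+\Phi_{a}(\nu)\bigr),\qquad
    \norm{\psi}_a^2=\int a^2(\psi^2+\abs{\nabla\psi}^2).
  \]
  Expand the Coulomb term and use
  $\int(\abs{\nabla\nu}^2+\nu^2\Delta a/a)=\int a^2\abs{\nabla\psi}^2$.
  Under the charge constraint, this gives
  \begin{equation}\label{eq:excess}
    I_n^0(\nu_+,\nu_-)-I_n^0(a,a)
    =J(\nu_+)+J(\nu_-)+\tfrac12D(\nu_+^2+\nu_-^2-2a^2).
  \end{equation}

  For $x\in S$, consider the radial segment of length $\sigma/2$ that
  starts at $x$ and leads away from the middle sphere of its shell. On
  this segment $a\ge a(x)$. By the one-dimensional Sobolev inequality,
  $a(x)^2\psi(x)^2$ is at most a constant, depending only on $\sigma$,
  times the integral of $a^2(\psi^2+\abs{\nabla\psi}^2)$ along the
  segment. Integration in polar coordinates gives
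  \begin{equation}\label{eq:shell}
    \int_Sa^2\psi^2\le C_\sigma\eta\norm{\psi}_a^2.
  \end{equation}
  By Step~1, $\Phi_a(\nu)\ge(c_0-\mathbf{1}_S)a^2\psi^2$. So for small
  $\eta$,
  \begin{equation}\label{eq:coercive}
    J(\nu)\ge\tfrac12c_0\norm{\psi}_a^2\gtrsim\norm{\nu-a}_{H^1}^2.
  \end{equation}
  The energy is unchanged when $\nu_\pm$ is replaced by $\abs{\nu_\pm}$.
  Hence, by \eqref{eq:excess}, $(a,a)$ minimizes $I_n^0$ for every $n$.

  The first two diagonal entries of $\mc{L}_\per$ both equal
  $\frac12J''(a)$, which is coercive on $H^1$ by \eqref{eq:coercive}.
  Let $v=(\omega_+,\omega_-,W)$ and $g=\mc{L}_\per v$. Pairing $g$ with
  $(\omega_+,\omega_-,-W)$ cancels the off-diagonal terms and gives
  \[
    Y^2:=\norm{\omega_+}_{H^1}^2+\norm{\omega_-}_{H^1}^2
    +\norm{\nabla W}_2^2\lesssim\norm{g}_2\norm{v}_2.
  \]
  Pairing the first component of $g$ with $W$ and using $a\ge\eta$ gives
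  $\norm{W}_2\lesssim\norm{g}_2+Y$. Therefore
  $\norm{v}_2\lesssim\norm{g}_2$. As $\mc{L}_\per$ is self-adjoint,
  Assumption~A holds.

  \emph{Step 3: The defect.} Let $P$ be the single ball $\abs{x}<\sigma$
  in the torus. Minimize $I_n^0(\nu,\nu)$ over $\nu\in H^1$ subject to
  \[
    \int\nu^2=\int a^2,\qquad\int_P\abs{\nu}\le a_*\abs{P}.
  \]
  The direct method gives a minimizer $\nu\ge0$. By \eqref{eq:excess},
  half its excess energy is $E(\nu)=J(\nu)+D(\nu^2-a^2)$.

  As a competitor take $\kappa\theta a$. Here $\theta$ vanishes for
  $\abs{x}\le\sigma+\eta$, rises linearly in $\abs{x}$ to $1$ across the
  middle third of this one shell, and equals $1$ on the rest of the
  torus. The constant $\kappa=1+O(n^{-3})$ restores the charge. We have
  $a\abs{\nabla\theta}\le1$ and
  $\norm{(\kappa^2\theta^2-1)a^2}_{6/5}\le C(\sigma^{5/2}+n^{-1/2})$.
  The scale invariant Sobolev-Poincar\'e inequality gives
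  $D(g)\le C\norm{g}_{6/5}^2$ for $g$ of mean zero. Hence, with an
  absolute constant $C$,
  \begin{equation}\label{eq:upper}
    E(\nu)\le\abs{P}\Phi(0)+C(\eta+\sigma^5+n^{-1}).
  \end{equation}

  Suppose that $\nu$ had mean exactly $a_*$ on $P$. Since
  $\Phi(\nu)\ge\Phi(a_*)-\frac12(\nu-a_*)^2$, the Poincar\'e inequality
  shows for small $\sigma$ that $P$ contributes at least
  $\abs{P}\Phi(a_*)$ to $J(\nu)$. The rest of the torus contributes at
  least $-\int_Sa^2\psi^2$. By \eqref{eq:shell} and \eqref{eq:coercive},
  \[
    E(\nu)\ge J(\nu)\ge\frac{\abs{P}\Phi(a_*)}{1+2C_\sigma\eta/c_0}.
  \]
  Now $\Phi(a_*)>\Phi(0)$ and $\abs{P}=\frac43\pi\sigma^3$. So this
  contradicts \eqref{eq:upper} if we take $\sigma$ small, then $\eta$
  small, and then $n$ large.

  The inequality constraint is therefore inactive, and
  $u=(\nu,\nu,V)$ solves \eqref{eq:EL} with zero field for a suitable
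  $V$. Elliptic regularity gives $u\in H^2_n$, and the strong maximum
  principle gives $\nu>0$. Since $a_*<a_0$, we have $u\ne u_\per$.

  \emph{Step 4: The size of the defect.} Let $\omega=\nu-a$ and
  $W=V-V_\per$. Subtracting the equations for $u$ and $u_\per$ gives
  \[
    -\Delta W=8\pi(2a\omega+\omega^2),\qquad
    -\Delta\omega+(a+\omega)W=g,\qquad
    \abs{g}\lesssim\abs{\omega}+\abs{\omega}^{7/3}.
  \]
  By \eqref{eq:coercive} and \eqref{eq:upper},
  $\norm{\omega}_{H^1}+\norm{\nabla W}_2\lesssim1$. Hence
  $\norm{\omega}_p\lesssim1$ for $2\le p\le6$, and so
  $\norm{g}_2+\norm{\Delta W}_2\lesssim1$. The Sobolev inequality also
  gives $\norm{W}_6\lesssim1+n^{-1}\norm{W}_2$. Pairing the equation for
  $\omega$ with $W$, we find
  \[
    \norm{W}_2^2\lesssim1+\norm{W}_2+\norm{\omega}_3\norm{W}_6\norm{W}_2
    \lesssim1+\norm{W}_2+n^{-1}\norm{W}_2^2.
  \]
  Thus $\norm{W}_2+\norm{W}_6\lesssim1$ for large $n$, and the same
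  equation gives $\norm{\Delta\omega}_2\lesssim1$. So $u-u_\per$ is
  bounded in the unaveraged $H^2$ norm, which is the claim.
\end{proof}

\end{document}
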